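\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Rat}{\overline{\operatorname{Rat}}}
\newcommand{\Mor}{\operatorname{Mor}}

\title{A short proof of Batyrev's conjecture for Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beheshti, Lehmann, Riedl and Tanimoto showed that the number of families of rational curves on a smooth Fano threefold grows at most polynomially with the degree. We give a short proof that uses neither the classification of Fano threefolds nor Fujita invariants. The main step derives Movable Bend-and-Break, with its sharp degree bound, from the connectedness of an ample divisor.
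\end{abstract}

\maketitle

\section{Introduction}

A smooth Fano threefold $X$ carries rational curves of arbitrarily large degree, and one would like to know how many families they form. Write $\Rat(X)\subset\overline{M}_{0,0}(X)$ for the closure of the locus of stable maps with irreducible domain. Throughout, \emph{degree} means anticanonical degree. We give a new proof of the following theorem, which was conjectured by Batyrev and established by Beheshti, Lehmann, Riedl and Tanimoto.

\begin{theo}[{\cite[Theorem 1.1]{BLRT}}]\label{theo:main}
For every smooth Fano threefold $X$ there is a polynomial $P$ such that, for all $d\geq 1$, at most $P(d)$ components of $\Rat(X)$ have degree $\leq d$.
\end{theo}

A component of $\Rat(X)$ is \emph{free} if its general member is a free curve. The curves in any other component sweep out a proper subvariety, and we call such a component \emph{non-dominant}. Multiple covers are allowed in both cases.

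\subsection{Non-dominant components}

The cone theorem for surfaces shows that these components come from finitely many planes and ruled surfaces mapping to $X$. On such surfaces rational curves are easy to count.

\begin{theo}\label{theo:nondominant}
The number of non-dominant components of $\Rat(X)$ of degree $\leq d$ is $O(d^2)$.
\end{theo}

\subsection{Free components}

As in \cite{BLRT}, free components are counted by breaking their members into free curves of bounded degree.

\begin{theo}[Movable Bend-and-Break, {\cite[Theorem 1.4]{BLRT}}]\label{theo:mbb}
Every free component of $\Rat(X)$ of degree at least $6$ contains a stable map consisting of two free curves joined at a node.
\end{theo}

Our main contribution is a proof of this statement that treats all Fano threefolds and all free components at once. A rational curve through two given points is described by a polynomial with prescribed first and last coefficients, so these curves form an open subset of an affine variety. We compactify this variety by rescaling the coordinate near each of the two points. The boundary is then an ample divisor. It records only the components of a limit curve through the two points, and these are free or contracted when the points are general.

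A dimension count now leaves a single unwanted kind of boundary component, in which two free curves are joined by a line. Suppose every boundary component were of this kind. Connectedness of the boundary would give cubics degenerating to a conic and a line, where the line lies in a plane with normal bundle $\cO(-2)$ and the conic is transverse to that plane. An intersection number shows that this is impossible.

Theorem \ref{theo:mbb} implies that the families of free curves through the generic point of $X$ form a finitely generated commutative monoid. This gives the polynomial bound.

\subsection{Comparison to previous work}

The method of breaking free curves and arguing by induction goes back to \cite{HRS}. Lehmann and Tanimoto \cite[Theorem 5.13]{LT} showed that such breaking leads to a polynomial bound. Burke and Jovinelly \cite{BJ} later classified the free components on all Fano threefolds, using Theorem \ref{theo:mbb} and the list of $105$ deformation types.

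In \cite{BLRT} the non-dominant components are controlled by Fujita invariants. That argument uses \cite{HJ}, which rests on Birkar's boundedness theorem, and goes through the Fano threefolds with $-K_X$ not very ample. Theorem \ref{theo:mbb} is proved there by imposing incidence with points and curves, chosen according to the normal bundle, and listing the possible degenerations. The six families with an E5 contraction are then taken from the Mori--Mukai classification and treated one by one. None of these steps is needed below, and we use no result of \cite{BLRT} or \cite{LT}. We do not address the other classification theorems of \cite{BLRT}.

Several ideas are borrowed. The overall plan, the special role of two free curves joined by a line, and the view of gluing as a monoid operation are from \cite{BLRT}. Section \ref{sec:count} is a streamlined form of the count in \cite{LT}, and inequality \eqref{eq:adjoint} appears in the proof of \cite[Proposition 4.2]{LT}. Lemma \ref{lemm:surface} is classical adjunction theory; see \cite{Fujita}. Lemma \ref{lemm:plane} is essentially \cite[Lemma 4.3]{BLRT}, and we reprove it by a conductor computation in the style of \cite{Mori} and \cite{Reid}.

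The comparison of stable maps with polynomials is familiar from \cite{Givental}, and weighted projective spaces like ours occur in \cite{MM}. The tower of blow-ups in \cite{JLR} serves a related purpose: it controls a degeneration through high-order data at one general point. To our knowledge, the use of a two-sided compactification and of the connectedness of its boundary to break free curves is new.

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic $0$, and $X$ is always a smooth Fano threefold. Varieties, and in particular surfaces, are irreducible and reduced. A \emph{line} is a rational curve of degree $1$ in $X$.

\subsection{Deformations of rational curves}

For a smooth projective variety $Y$, let $\Mor(\bP^1,Y)$ be the scheme of non-constant maps. A map $g$ is \emph{free} if $g^*T_Y$ is globally generated. The components of $\Mor(\bP^1,X)$ correspond bijectively to those of $\Rat(X)$. A \emph{free tree} is a non-constant genus $0$ stable map all of whose non-contracted components are free. We use the following standard facts; see \cite[II.1, II.3, II.7]{Kollar} and \cite{FP}.

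\begin{enumerate}
\item[(F1)] A component $H$ of $\Mor(\bP^1,Y)$ of class $\beta$ has dimension at least $-K_Y\cdot\beta+\dim Y$. If its curves sweep out $Y$, then its general member is free and equality holds. The evaluation map $\bP^1\times H\to Y$ is smooth over the locus of free maps.
\item[(F2)] The closure $W_d\subset X$ of the union of the non-free rational curves of degree $\leq d$ is a proper subset of $X$. Lines are never free.
\item[(F3)] The $n$-pointed free trees of degree $d$ form a smooth open substack of $\overline{\mathcal M}_{0,n}(X)$ of finite type and dimension $d+n$. Evaluation at any one marked point is smooth on this substack. Nodes can be smoothed independently, so the reducible trees have codimension $1$.
\end{enumerate}

In particular, an unpointed free tree lies on exactly one component of $\overline{M}_{0,0}(X)$, and this component is free.

\subsection{Connectedness}

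\begin{lemm}\label{lemm:connected}
Let $\Delta$ be the support of an effective ample divisor on a projective variety of dimension $m\geq2$. Write $\Delta=\Delta'\cup\Delta''$, where each term is a non-empty union of components of $\Delta$. Then $\Delta'\cap\Delta''$ is non-empty of dimension at least $m-2$.
\end{lemm}

\begin{proof}
Otherwise, cut with $m-2$ general hyperplanes and normalize. By Bertini's theorem we obtain a normal projective surface carrying an ample divisor with disconnected support. No such divisor exists \cite[Corollary III.7.9]{Hartshorne}.
\end{proof}

\section{Non-dominant families of rational curves}

Given a surface $Y\subset X$, let $\nu\colon S\to Y$ be the minimal resolution of its normalization. The divisor $L=-\nu^*K_X$ is nef and big.

\begin{lemm}\label{lemm:surface}
If $K_S+L$ is not nef, then $(S,L)$ is $(\bP^2,\cO(1))$, or $(\bP^2,\cO(2))$, or a $\bP^1$-bundle over a curve whose fibers have $L$-degree $1$. If $K_S+2L$ is not nef, then $(S,L)$ is $(\bP^2,\cO(1))$.
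\end{lemm}

\begin{proof}
Suppose that $K_S+aL$ is not nef, where $a\in\{1,2\}$. Since $L$ is nef, the cone theorem shows that $K_S+aL$ is negative on a $K_S$-negative extremal ray. Such a ray is spanned by a curve $C$ which is a $(-1)$-curve, a fiber of a $\bP^1$-bundle structure on $S$, or a line in $S=\bP^2$ \cite[Theorems 1.24 and 1.28]{KM}. By minimality, $\nu$ does not contract $C$. Hence $a\leq aL\cdot C<-K_S\cdot C$, and the last number is $1$, $2$ or $3$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:nondominant}]
Let $H$ be a component of $\Mor(\bP^1,X)$ whose curves sweep out $Y\subsetneq X$. If $Y$ were a curve, the members of $H$ would factor through its normalization $g\colon\bP^1\to X$. By (F1), $g$ moves in dimension at least $4$, so its image moves. Covers of the deformations of $g$ would then form an irreducible family strictly containing $H$. Thus $Y$ is a surface.

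The generic member of $H$ lifts to $S$. So $H$ is the closure of the image of a component $H'$ of $\Mor(\bP^1,S)$ that sweeps out $S$. If $\beta$ is the class of $H'$, then (F1) gives
\begin{equation}\label{eq:adjoint}
L\cdot\beta+3\leq\dim H\leq\dim H'=-K_S\cdot\beta+2 .
\end{equation}
Hence $K_S+L$ is not nef, and Lemma \ref{lemm:surface} applies.

Let $C\subset S$ be a general line of the plane or a general fiber of the bundle. Then $T_S|_C$ is a subsheaf of $\nu^*T_X|_C$ of strictly larger degree, so $\nu^*T_X|_C$ is not globally generated. Since $L\cdot C\leq2$, the surface $Y$ is a component of $W_2$. There are therefore finitely many possibilities for $Y$, and it remains to count the components $H'$ for each.

If $S$ is ruled over a curve of positive genus, its rational curves are the covers of fibers, and these form one irreducible family in each degree. Otherwise $S$ is a toric surface of Picard rank at most $2$. In homogeneous coordinates, a map $\bP^1\to S$ of class $\beta$ is given by a tuple of binary forms of prescribed degrees satisfying an open condition \cite{Cox}. So each class has at most one component. The class of $H'$ is nef, and since $L$ is big there are $O(d^2)$ integral nef classes of $L$-degree $\leq d$.
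\end{proof}

\subsection{Lines joining two free curves}

We next describe the lines that can join two general free curves.

\begin{lemm}\label{lemm:plane}
Let $E\subset X$ be a surface in which two general points are joined by a line contained in $E$. Then $E\cdot\ell=-2$ for every line $\ell\subset E$.
\end{lemm}

\begin{proof}
The lines lift to a family of dimension at least $2$ sweeping out the resolution $S$ of $E$. By (F1) the lifts have $(-K_S)$-degree at least $3$, so $K_S+2L$ is not nef. By Lemma \ref{lemm:surface}, $L=\cO_{\bP^2}(1)$ and $\nu\colon\bP^2\to E$ is the normalization. Write $\nu^*\cO_X(E)=\cO(s)$. We must show that $s=-2$.

Let $\fc$ be the conductor ideal, and let $D\subset E$ and $\Gamma\subset\bP^2$ be the subschemes it defines. Since $E$ is Gorenstein, duality gives $\fc\cong\omega_{\bP^2}\otimes\nu^*\omega_E^{-1}=\cO(-s-2)$ and the equality of cycles $\nu_*[\Gamma]=2[D]$; see \cite[\S\S2--3]{Reid}. Thus $s+2=2\deg D$, so $s$ is even and $s\geq-2$. The Hodge index theorem gives
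\[
1=(K_X^2\cdot E)^2\geq(-K_X)^3\,(-K_X\cdot E^2)=(-K_X)^3\,s .
\]
So we only have to exclude $s=0$.

Suppose $s=0$. Then $E|_E\equiv0$, so $E$ is nef. By Kodaira vanishing and Riemann--Roch,
\[
h^0(X,jE)=\chi(X,jE)=1+j\chi(\cO_E)\qquad(j\geq0).
\]
A nef divisor on a Fano manifold is semiample \cite[Theorem 3.3]{KM}, and hence $\chi(\cO_E)>0$. The curve $D$ has degree $1$, and it has no isolated or embedded points because $\cO_D\subset\nu_*\cO_\Gamma$. So $D$ is integral. As $\chi(\fc)=\chi(\cO_{\bP^2}(-2))=0$, we have $\chi(\cO_D)=\chi(\cO_E)>0$, and therefore $D\cong\bP^1$.

The conormal bundle $N_{D/X}^\vee$ has rank $2$ and degree $1$, so its Euler characteristic is $3$. It surjects onto $\fc/\fc^2$, which is invertible on $\Gamma$ and so has rank $2$ on $D$. This surjection must be an isomorphism. But $\chi(\fc/\fc^2)=\chi(\cO_{\bP^2}(-2))-\chi(\cO_{\bP^2}(-4))=-3$.
\end{proof}

\begin{prop}\label{prop:pair}
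Let $H_1,H_2$ be free components of $\Mor(\bP^1,X)$. A general pair $(g_1,g_2)\in H_1\times H_2$ has the following property. Whenever $g_1(x_1)$ and $g_2(x_2)$ lie on a common line, there is a surface $E\subset X$ such that
\begin{equation}\label{eq:E}
\operatorname{ord}_{x_1}(g_1^*E)=1\quad\text{and}\quad E\cdot\ell=-2\ \text{ for every line $\ell$ through $g_1(x_1)$.}
\end{equation}
\end{prop}

\begin{proof}
Put $q_i=g_i(x_i)$. Lines form a proper family, so the set $\Lambda\subset W_1\times W_1$ of pairs of points on a common line is closed. The evaluation maps of free curves are smooth. Hence $g_1$ misses any given closed subset of $X$ of codimension $\geq2$, and $g_1\times g_2$ misses any given closed subset of $X\times X$ of codimension $\geq3$.

It follows that $q_1$ is a smooth point of $W_1$ and that the component $E$ of $W_1$ through it is a surface. Every line through $q_1$ lies in $E$, and by generic smoothness $g_1$ is transverse to $E$. It also follows that $(q_1,q_2)$ lies on a component of $\Lambda$ of dimension at least $4$. This component must be $E\times E'$ for a surface $E'\subset W_1$. Each point of $E'$ lies on a line through $q_1$, so $E'=E$.

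Thus any two points of $E$ lie on a line. This line is contained in $E$ as soon as one of the points is a smooth point of $W_1$. Now apply Lemma \ref{lemm:plane}.
\end{proof}

\section{Movable Bend-and-Break}

In this section we prove Theorem \ref{theo:mbb}. Fix a free component $M$ of degree $d\geq6$, and let $H\subset\Mor(\bP^1,X)$ be the corresponding component. It has dimension $d+3$.

\subsection{Curves through two points}

Let $V\subset X\times X$ be the closure of the image of $H$ under $g\mapsto(g(0),g(\infty))$, and fix a general point $(p_1,p_2)\in V$. Since $V$ dominates both factors, $p_1,p_2\notin W_d$. Moreover, for any given family $\mathcal N\to X\times X$ of finite type, the fiber satisfies
\begin{equation}\label{eq:general}
\dim\mathcal N_{(p_1,p_2)}\leq\dim\mathcal N-\dim V .
\end{equation}
We will apply this to finitely many families, all defined independently of $(p_1,p_2)$.

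Embed $X\subset\bP^N$ by $|-rK_X|$ for some $r$, and set $e=rd$. Fix vectors $v_0,v_e\in k^{N+1}$ representing $p_1,p_2$. Let $\bA$ be the affine space of polynomials
\[
v(z)=v_0+v_1z+\dots+v_{e-1}z^{e-1}+v_ez^e,\qquad v_1,\dots,v_{e-1}\in k^{N+1}.
\]
A \emph{zero} of a vector-valued polynomial is a common zero of its coordinates. The polynomials that have no zeros and define a member of $H$ form a locally closed subset of $\bA$. If $g\in H$ sends $(0,\infty)$ to $(p_1,p_2)$, then $g(cz)$ is given by an element of $\bA$ for exactly $e$ values of $c\in k^*$. This subset therefore has an irreducible component $U$ of dimension
\[
m=d+2-\dim V\geq d-4\geq 2 .
\]

Let $Q_1$ be the weighted projective space with coordinates $(u,v_1,\dots,v_{e-1})$, where $u$ has weight $1$ and the entries of $v_j$ have weight $j$. It contains $\bA$ as the locus $u\neq0$. A point of the boundary $\partial Q_1=\{u=0\}$ is a non-constant polynomial
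\[
\alpha_1(z)=v_0+v_1z+\dots+v_{e-1}z^{e-1},
\]
taken up to rescaling $z$. The same construction for the reversed polynomial $z^ev(1/z)$ gives a second compactification $Q_2$ of $\bA$. Its boundary points are non-constant polynomials $\alpha_2$ of degree $<e$ with constant term $v_e$, again up to rescaling.

Embed $U$ diagonally in $Q_1\times Q_2$, let $\overline U$ be its closure, and set
\[
\Delta=\overline U\setminus(\bA\times\bA).
\]
Each $\partial Q_i$ supports an ample divisor. So $\Delta$ supports an ample divisor on $\overline U$ and has pure dimension $m-1$. The diagonal copy of $\bA$ is closed in $\bA\times Q_2$ and in $Q_1\times\bA$, so $\Delta\subset\partial Q_1\times\partial Q_2$. The image of $\Delta$ in $Q_i$ is the intersection of $\partial Q_i$ with the closure of $U$ in $Q_i$. Hence
\begin{equation}\label{eq:proj}
\dim\operatorname{pr}_1(\Delta)=\dim\operatorname{pr}_2(\Delta)=m-1 .
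\end{equation}

\begin{lemm}\label{lemm:limit}
For each $(\alpha_1,\alpha_2)\in\Delta$ there is a stable map $f\colon(Z,z_1,z_2)\to X$, which is a limit of members of $U$ marked at $0$ and $\infty$, with the following properties.
\begin{enumerate}
\item The points $z_1,z_2$ lie on distinct components $C_1,C_2$ of $Z$.
\item In a suitable coordinate on $C_i$ with $z_i=0$, the map $f|_{C_i}$ is given by $\alpha_i$, and the nodes of $Z$ on $C_i$ are $\infty$ and the zeros of $\alpha_i$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose a $k((t))$-point $v$ of $U$ with limit $(\alpha_1,\alpha_2)$, and let $f$ be its stable limit. We pass to finite extensions of $k((t))$ as needed. Some coefficient of $v$ has a pole. So we may assume that there is an integer $a>0$ such that $v(t^az)$ has coefficients in $k[[t]]$ and is non-constant modulo $t$. By the definition of $Q_1$, its reduction is $\alpha_1$.

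The polynomial $v(t^az)$ defines a rational map $\bP^1_{k[[t]]}\dashrightarrow X$. Its base points lie in the special fiber. They are the zeros of $\alpha_1$ and, because $\deg\alpha_1<e$, the point $\infty$. The stable limit of the graph in $\bP^1\times X$ therefore consists of the special fiber $C_1$ with a tree of positive degree attached at each base point. The first marked point is $0\in C_1$, and the second lies on the tree at $\infty$.

We obtain $f$ by projecting to $X$ and stabilizing. None of the trees disappears, since each has positive degree. Nor does $C_1$: if it maps to a point, then the non-constant polynomial $\alpha_1$ has a zero, so $C_1$ has at least three special points. This proves (1), and (2) for $i=1$. The case $i=2$ follows by symmetry and the uniqueness of stable limits.
\end{proof}

\subsection{Components of the boundary}

\begin{prop}\label{prop:boundary}
Suppose that Theorem \ref{theo:mbb} fails for $M$. Then every component of $\Delta$ is a product $A_1\times A_2$ with $A_i\subset\partial Q_i$, and its general point $(\alpha_1,\alpha_2)$ has the following properties.
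\begin{enumerate}
\item The polynomial $\alpha_i$ has no zeros and defines a free curve $g_i$ of degree $\dim A_i+2$.
\item There is a surface $E$ satisfying \eqref{eq:E} for $g_1$ and $x_1=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
For each point $(\alpha_1,\alpha_2)\in\Delta$, choose $f\colon Z\to X$ as in Lemma \ref{lemm:limit}. Consider the union of the components of $Z$ that do not map into $W_d$. It contains $C_i$ because $p_i\notin W_d$. Let $T_i$ be its connected component containing $C_i$. A contracted component of $T_i$ maps to a point outside $W_d$, so all of its neighbors belong to $T_i$. Thus $T_i$ is stable with the marked points it carries, and it is a free tree.

Every node of $Z$ on $C_i$ is either a node of $T_i$ or a point of the finite set $C_i\cap f^{-1}(W_d)$. By Lemma \ref{lemm:limit}, we recover $\alpha_i$ from $f|_{C_i}$ by choosing the node at $\infty$ and the orders of vanishing at the other nodes. So \emph{the pointed free tree $T_i$ determines $\alpha_i$ up to finitely many choices}. This correspondence is constructible, so we can bound dimensions in $\Delta$ by counting moduli of free trees.

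\smallskip
\textbf{Case 1:} $T_1=T_2$. This tree is reducible; let $\delta$ be its degree. If $\delta=d$, then $Z$ is a free tree. Smoothing all of its nodes except one that separates $z_1$ from $z_2$ gives a two-component tree, and by stability neither component is contracted. This is a union of two free curves in $M$, contrary to our hypothesis. Hence $\delta\leq d-1$.

By (F3), reducible two-pointed free trees of degree $\delta$ have $\delta+1$ moduli. By \eqref{eq:general}, the points of $\Delta$ in this case lie in a subset of dimension at most $\delta+1-\dim V\leq m-2$. They are not dense in any component of $\Delta$.

\smallskip
\textbf{Case 2:} $T_1\neq T_2$. Let $d_i$ be the degree of $T_i$, and let $R$ be the union of the remaining components of $Z$. It is non-empty because $T_1$ and $T_2$ are disjoint. Each connected component of $R$ has no marked points and meets $T_1\cup T_2$ at most twice, so by stability it has positive degree. Hence $d_1+d_2\leq d-1$.

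By (F3), one-pointed free trees of degree $d_i$ through $p_i$ have $d_i-2$ moduli. So the number of moduli of the pair $(T_1,T_2)$ is at most
\begin{equation}\label{eq:count}
(d_1-2)+(d_2-2)\leq d-5\leq m-1 .
\end{equation}

\smallskip
Now let $B$ be a component of $\Delta$. It has dimension $m-1$, so its general point falls under Case 2 with equality throughout \eqref{eq:count}. Thus $R$ has degree $1$ and $V=X\times X$. Pairs in which some $T_i$ is reducible have fewer than $m-1$ moduli, by (F3) and \eqref{eq:general}. So do pairs of free curves that are not general in the sense of Proposition \ref{prop:pair}. At a general point of $B$ we therefore have $T_i=C_i$, and Proposition \ref{prop:pair} applies to the maps $g_i=f|_{C_i}$.

Having degree $1$, the curve $R$ is connected and maps onto a line. So $\infty$ is the only node on $C_i$, and $\alpha_i$ has no zeros. The points $g_1(\infty)$ and $g_2(\infty)$ lie on the line $f(R)$, which gives (2). Finally, $d_i=\deg(\alpha_i)/r$ is constant on a dense open subset of $B$, and $A_i=\operatorname{pr}_i(B)$ has dimension at most $d_i-2$. Comparing dimensions in $B\subset A_1\times A_2$, we find that $B=A_1\times A_2$ and $\dim A_i=d_i-2$.
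\end{proof}

\subsection{Breaking free curves}

\begin{proof}[Proof of Theorem \ref{theo:mbb}]
Suppose that the theorem fails for $M$. Then each component of $\Delta$ is a product $A_1\times A_2$ with $\dim A_1+\dim A_2=m-1\geq1$. By \eqref{eq:proj}, some component has $\dim A_1=0$ and some component has $\dim A_1>0$. Lemma \ref{lemm:connected} therefore gives components
\[
\{\alpha\}\times A_2\qquad\text{and}\qquad A_1'\times A_2',\quad\dim A_1'>0,
\]
that meet in dimension at least $m-2$. Hence $\alpha\in A_1'$ and $\dim A_2'\geq m-2$, which forces $\dim A_1'=1$.

By Proposition \ref{prop:boundary}, the polynomial $\alpha$ has no zeros and defines a curve $g$ of degree $2$, and some surface $E$ satisfies \eqref{eq:E} for $g$ at $\infty$. The general point of $A_1'$ is a polynomial without zeros that defines a curve of degree $3$. Take a general arc through $\alpha$ in the affine cone over $A_1'$. It gives a rational map $\bP^1_{k[[t]]}\dashrightarrow X$ of degree $3$ on the generic fiber, whose restriction to the special fiber is $g$. Its only base point is $\infty$ in the special fiber.

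Blow up points to obtain a morphism $\phi\colon\Sigma\to X$ from a regular surface. Write the special fiber as a divisor $C+G$, where $C$ is the strict transform of the original fiber. Then $G$ is connected, has degree $3-2=1$, and meets $C$ only at $\infty$. So $\ell=\phi_*G$ is a line through $g(\infty)$.

Let $G'$ be the part of $\phi^*E$ supported on $G$. The effective divisor $\phi^*E-G'$ has no component in the special fiber. Since $G'\cdot(C+G)=0$, we obtain
\[
-2=E\cdot\ell=\phi^*E\cdot G\geq G'\cdot G=-G'\cdot C\geq-\operatorname{ord}_\infty(g^*E)=-1,
\]
a contradiction.
\end{proof}

\begin{rema}
The hypothesis $d\geq6$ serves only to ensure that $m\geq2$. It cannot be weakened: \cite[Example 6.8]{BLRT} gives a family of degree $5$ on $\bP_{\bP^2}(\cO\oplus\cO(2))$ that does not break into two free curves. For that family $m=1$.
\end{rema}

\section{The polynomial bound}\label{sec:count}

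Gluing curves from two free components can produce several different components, because the curves of one component through a given point need not form an irreducible family. We avoid this ambiguity by working over the geometric generic point of $X$.

Let $\cF$ be the stack of one-pointed free trees. By (F3) it is smooth over $X$, and its connected components are irreducible and correspond bijectively to the free components of $\Rat(X)$. Let $K$ be an algebraic closure of $k(X)$, and let $\Pi$ be the set of connected components of $\cF\times_X\operatorname{Spec}K$. This set has finitely many elements of each degree. Every component of $\cF$ dominates $X$, so the orbits of $\operatorname{Gal}(K/k(X))$ on $\Pi$ correspond bijectively to the free components of $\Rat(X)$.

Given two pointed free trees through the same point, attach both at their marked points to a contracted $\bP^1$, and mark a third point on this new component. This defines a morphism over $X$,
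\[
\mu\colon\cF\times_X\cF\to\cF .
\]
A product of connected stacks of finite type over $K$ is connected, so $\mu$ induces a Galois-equivariant operation $+$ on $\Pi$ which adds degrees. It is commutative by construction, and it is associative because $\overline M_{0,4}$ is connected.

\begin{prop}\label{prop:generation}
Every element of $\Pi$ is a sum of elements of degree at most $5$.
\end{prop}

\begin{proof}
Let $\gamma\in\Pi$ have degree at least $6$, and let $\cF_\gamma$ be the corresponding component of $\cF$. Take the union of two free curves given by Theorem \ref{theo:mbb}, and insert a contracted marked component at its node. This shows that $\cF_\gamma$ meets the image of $\mu$. The non-empty open substack $\mu^{-1}(\cF_\gamma)$ is smooth over $X$ and so dominates $X$. Hence some Galois conjugate of $\gamma$ is a sum of two elements of $\Pi$. By equivariance, so is $\gamma$. Both summands have smaller degree, and we conclude by induction.
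\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $n$ be the number of elements of $\Pi$ of degree at most $5$. By Proposition \ref{prop:generation} and commutativity, $\Pi$ has at most $(d+1)^n$ elements of degree $\leq d$. So there are at most $(d+1)^n$ free components of degree $\leq d$. By Theorem \ref{theo:nondominant} there are at most $cd^2$ others, for a constant $c$ depending only on $X$. We may take $P(d)=(d+1)^n+cd^2$.
\end{proof}

\begin{thebibliography}{BLRT22}

\bibitem[BLRT22]{BLRT}
R.~Beheshti, B.~Lehmann, E.~Riedl and S.~Tanimoto, \emph{Moduli spaces of rational curves on Fano threefolds}, Adv. Math. \textbf{408} (2022), 108557. Numbering follows the revised version of arXiv:2010.06795.

\bibitem[BJ22]{BJ}
A.~Burke and E.~Jovinelly, \emph{Geometric Manin's Conjecture for Fano 3-folds}, arXiv:2209.05517.

\bibitem[Cox95]{Cox}
D.~Cox, \emph{The functor of a smooth toric variety}, Tohoku Math. J. \textbf{47} (1995), 251--262.

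\bibitem[Fuj89]{Fujita}
T.~Fujita, \emph{Remarks on quasi-polarized varieties}, Nagoya Math. J. \textbf{115} (1989), 105--123.

\bibitem[FP97]{FP}
W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem[Giv96]{Givental}
A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), no.~13, 613--663.

\bibitem[HJ17]{HJ}
C.~Hacon and C.~Jiang, \emph{On Fujita invariants of subvarieties of a uniruled variety}, Algebr. Geom. \textbf{4} (2017), 304--310.

\bibitem[HRS04]{HRS}
J.~Harris, M.~Roth and J.~Starr, \emph{Rational curves on hypersurfaces of low degree}, J. Reine Angew. Math. \textbf{571} (2004), 73--106.

\bibitem[Har77]{Hartshorne}
R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[JLR26]{JLR}
E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Finding large families of rational curves through Bend-and-Break}, arXiv:2608.27696.

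\bibitem[Kol96]{Kollar}
J.~Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem[LT19]{LT}
B.~Lehmann and S.~Tanimoto, \emph{Geometric Manin's conjecture and rational curves}, Compos. Math. \textbf{155} (2019), 833--862.

\bibitem[Mor82]{Mori}
S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[MM07]{MM}
A.~Musta\c{t}\u{a} and M.~A.~Musta\c{t}\u{a}, \emph{Intermediate moduli spaces of stable maps}, Invent. Math. \textbf{167} (2007), 47--90.

\bibitem[Rei94]{Reid}
M.~Reid, \emph{Nonnormal del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 695--727.

\end{thebibliography}

\end{document}
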